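\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Merging of Level Sets Without a Boundary]
{Stretched Double-Exponential Merging of Vorticity Level Sets for the Forced 2D Euler Equations Without a Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solutions to the 2D Euler equations on the plane, with a uniformly regular force and vorticity bounded in $L^1\cap L^\infty$, for which two vorticity level sets merge along a curve at the rate $\exp(-e^{c\sqrt t})$. We also show that a smooth, small, time-integrable force can make the vorticity gradient of a smooth finite energy solution grow like $\exp(\exp(t^{1/4-o(1)}))$.
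\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how quickly small scales can form in a two-dimensional ideal fluid when there is no boundary to help. We consider the Euler equations with a force,
\beq\label{1.1}
\omega_t+u\cdot\nabla\omega=f,\qquad \omega(\cdot,0)=\omega_0
\eeq
on $\R^2\times(0,\infty)$, with the Biot-Savart law
\beq\label{1.2}
u=K*\omega,\qquad K(x):=\frac{(x_2,-x_1)}{2\pi|x|^2}.
\eeq
Thus $\omega=-\nabla\times u$ and $u=\nabla^\perp\Delta^{-1}\omega$, where $\nabla^\perp:=(\partial_2,-\partial_1)$. Suppose that $\omega_0$ is Lipschitz, $\nabla f$ is bounded, and $\omega$ stays bounded in $L^1\cap L^\infty$. Then the classical argument going back to H\"older \cite{Hol}, Wolibner \cite{Wol}, and Yudovich \cite{Yud} gives
\beq\label{1.3}
\|\nabla\omega(\cdot,t)\|_{L^\infty}\le \exp\big(e^{C(t+1)}\big),
\eeq
exactly as when $f=0$.

Kiselev and \v Sver\'ak \cite{KS} proved that this rate is attained on a disc, and Zlato\v s \cite{Zla3} did so on the half-plane. Zlato\v s \cite{Zla2} also showed that level sets of the solutions from \cite{KS} merge along a curve at any prescribed exponential rate, and gave conditions under which the rate would be faster. In these works the vorticity does not vanish on the boundary, so the boundary acts as an infinitely sharp front.

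Without a boundary, the published lower bounds for continuous integrable vorticities are at most exponential. Denisov \cite{Den1} obtained superlinear growth on $\T^2$, and Jeong, Yao, and Zhou \cite{JYZ} on $\R^2$. Zlato\v s \cite{Zla1} obtained exponential growth for $C^{1,\alpha}$ solutions on $\T^2$. Chen and Zhang \cite{CZ} recently found smooth finite energy solutions on $\R^2$ with almost exponential growth. Faster rates have required that the small scales or the large strain be supplied in advance. In \cite{Den2} the time is finite and the initial gradient is very large. In \cite{Den3} the vorticity is a pair of patches, driven by a regular stirring field. In the double-exponential example of \cite{CZ}, the vorticity is not integrable and the initial strain is unbounded. Hoang and Radosz \cite{HR} ruled out double-exponential growth at a symmetric hyperbolic point under assumptions on the fluid that is fed to it.

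We show that a flow can manufacture the sharp front it needs and feed it back to the same hyperbolic point. The following is our main result.

\begin{theorem}\label{T1}
For each integer $k\ge1$ there are $c,C>0$, $\omega_0\in C^k_c(\R^2)$, a Lipschitz path $X$, and $f\in L^\infty((0,\infty);C^k(\R^2))$ with $\supp f(\cdot,t)\subseteq B_C(X(t))$, such that the solution to \eqref{1.1}--\eqref{1.2} satisfies the following for all $t\ge0$. We have $\|\omega(\cdot,t)\|_{L^1\cap L^\infty}\le C$, and there are a $2$-Lipschitz function $F^t$ and a number $0<h^t\le\frac12\exp(-e^{c\sqrt t})$ such that
\[
\omega\big(X(t)+(y,F^t(y)+h^t),t\big)=1\qquad\text{and}\qquad \omega\big(X(t)+(y,F^t(y)-h^t),t\big)=0
\]
for each $y\in[-1,1]$. In particular,
\[
\|\nabla\omega(\cdot,t)\|_{L^\infty}\ge\exp\big(e^{c\sqrt t}\big).
\]
\end{theorem}

At the cost of a smaller power of $t$, the force can be made smooth, small, and integrable in time. Let $\|g\|_{\mathcal X^k}:=\|g\|_{L^1}+\|K*g\|_{H^k}$.

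\begin{theorem}\label{T2}
(a) For each $k\ge1$ there is $c>0$ such that for all large $T$ there is a solution to \eqref{1.1} on $\T^2\times[0,T]$ with
\[
\|\omega_0\|_{C^k}+\int_0^T\|f(\cdot,t)\|_{C^k}\,dt\le1\qquad\text{and}\qquad\|\nabla\omega(\cdot,T)\|_{L^\infty}\ge\exp\exp\big(cT^{1/(2k+4)}\big).
\]

(b) There are $C^\infty$ functions $\omega_0$ and $f$ on the plane with $\|\omega_0\|_{\mathcal X^k}+\int_0^\infty\|f(\cdot,t)\|_{\mathcal X^k}dt<\infty$ for all $k$, such that
\[
\|\nabla\omega(\cdot,t)\|_{L^\infty}\ge\exp\exp\big(t^{1/4}(\ln t)^{-3}\big)\qquad\text{for all large $t$.}
\]
For any given $k$, these norms can be made arbitrarily small.
\end{theorem}

{\it Remarks.} 1. So even without a boundary, \eqref{1.3} cannot be improved to $\exp(Ct^m)$ for any $m$. The norms $\|\omega(\cdot,t)\|_{W^{s,p}}$ with $sp>1$ also grow at the rate in Theorem \ref{T1}. The force in that theorem vanishes near the curve along which the level sets merge.

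2. We do not settle the question from \cite{KS} whether double-exponential growth occurs in the bulk of the fluid. Our solutions are forced, and the top exponent is $\sqrt t$ rather than $t$.
\smallskip

Here is the mechanism. A patch of vorticity $\eps$ fills the homoclinic loop of a hyperbolic point, and has there a right-angled corner that is rounded at the scale $e^{-\sigma}$. As in \cite{KS,Den3}, the corner creates a strain of order $\eps\sigma$. The patch boundary passes through the hyperbolic point, where this strain thins the layer in which $\omega$ goes from $0$ to $\eps$. The thinned front travels around the loop in time of order $\eps^{-1}\ln\sigma$, and on its return it supports a sharper corner. This permits $\sigma'\sim\eps\sigma/\ln\sigma$, that is, $\sigma=e^{c\sqrt t}$. The force acts only at unit scale, where it maintains the loop and aims the returning front.

In Section \ref{S2} we construct the patch boundary near the hyperbolic point, and in Section \ref{S3} the solution. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

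\section{Two Curves Near a Hyperbolic Point}\label{S2}

Fix $k$, and let $p:=k+100$ and $N:=3p$. We choose constants
\[
J,\quad \eta^{-1},\quad R,\quad\eps^{-1},\quad M,\quad t_0
\]
in this order, each large depending on the previous ones. In Sections \ref{S2}--\ref{S4}, the constants $c,C$ and those in $O(\cdot)$ depend only on $N,J$, while $C_R$ may also depend on $R$. For $t\ge0$ let
\[
\sigma(t):=\exp\sqrt{2\eta\eps M^{-1}(t_0+t)},\qquad \mu:=e^{-\sigma},\qquad L:=M\sigma,\qquad\ell:=\mu^6,
\]
and let $\sigma(t):=\sigma(0)$ for $t<0$. For $t>0$ we then have
\beq\label{2.1}
\sigma'\le L'=\frac{\eta\eps\sigma}{\ln\sigma},
\eeq
and $L'$ is increasing. The strain at distance $r\ge\mu$ from the origin will be comparable to
\[
\lambda(r):=1+\eps\ln\frac{20}r .
\]

We identify $\R^2$ with $\mathbb C$, so that the linear hyperbolic field $(x_2,x_1)$ is $i\bar x$. We write $[g]_{B,r}$ for the $C^{N,1/2}$ norm of $r^{-1}g(r\,\cdot)$ on $r^{-1}B$. We also fix a smooth even $\chi$ that is non-increasing on $\R^+$, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$. Let
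\[
\Omega:=(-3,3)\times(-5,5),\qquad\Omega_r:=\left\{x\in\Omega\,:\,x_1<\tfrac{14}5\ \ \&\ \ \tfrac r4<|x|+\mu<4r\right\}.
\]
We call a continuous vector field $v$ on $\bar\Omega$ {\it admissible} at time $t$ if the following hold.
\begin{itemize}
\item[(A1)] We have $v(0)=0$, and for each $r\in[\mu,10]$ there is $\Lambda=\Lambda(r,t)\in\mathbb C$ such that $\Lambda-1$ lies in the closed cone $\{|\arg z|\le2\eta\}$,
\[
\tfrac1{10}\lambda(r)\le\re\Lambda\le\lambda(r),\qquad\text{and}\qquad[v-i\Lambda\bar x]_{\Omega_r,r}\le\eta^2 .
\]
\item[(A2)] If $y\in\Omega$, $y_1>2$, and $r:=\frac12(3-y_1)$, then $g:=v-i\bar x$ satisfies $|g(y)|\le\eta^2$ and $[g-g(y)]_{B_r(y)\cap\Omega,r}\le\eta^2r^{-1/2}$.
\end{itemize}
Condition (A2) allows for uncontrolled vorticity to the right of the line $x_1=3$.

Let $\mathcal V$ be the set of time-dependent fields that are admissible at a.e.~$t>0$. It is convex, and it is compact and metrizable in the weak topology of $L^2_{\rm loc}$. We extend each $v\in\mathcal V$ to $t<0$ by the admissible field $i\lambda\big((|x|^2+\mu^2)^{1/2}\big)\bar x$. The same formula shows that $\mathcal V\ne\emptyset$.

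\begin{lemma}\label{L1}
To each $v\in\mathcal V$ one can assign functions $F_1<F_2$ of $(x_1,t)\in[-2,3)\times[0,\infty)$ whose graphs are transported by $v$. They depend continuously on $v$ (locally uniformly), and with $\varrho:=(x_1^2+\mu^2)^{1/2}$ they satisfy the following at each time.
\begin{itemize}
\item[(i)] $F_1(0)=0$, $|\partial_1F_j|\le2$, and $[F_j-F_j(x_1)]_{B_r(x_1),r}\le C$ for $r=\frac1{10}\min\{\varrho,3-x_1\}$.
\item[(ii)] $F_1-x_1$ and $F_2-|x_1|$ are $O(\eta)$ in $C^1(\{|x_1|\ge\eta\})$ and in $C^{N,1/2}([-2,-1])$.
\item[(iii)] $v_1\sgn x_1\ge c\lambda(\varrho)|x_1|$ on the graph of $F_1$, and $v_1\ge c\lambda(\varrho)\varrho$ on the graph of $F_2$.
\item[(iv)] $F_2-F_1\ge\mu^4$, and $F_2-F_1\le C\sqrt{\mu\varrho}$ when $x_1\ge0$.
\item[(v)] For $r\in[C\mu,1]$, each half of each graph meets the circle $|x|=r$ once. The left halves do so at polar angles $\frac{5\pi}4+\alpha_1$ and $\frac{3\pi}4+\alpha_2$, where $|\alpha_j|\le\eta+C(\mu/r)^c$.
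\end{itemize}
\end{lemma}

The two graphs are perturbations of the line $x_2=x_1$ and of the hyperbola $x_2=\varrho$.

\begin{proof}
{\it Rescaling.} Fix $t_1$ and $r\in[2\mu(t_1),10]$, and use the variables $x/r$ and $\tau:=\int_{t_1}^t\re\Lambda(r,t')dt'$, with $\Lambda$ chosen measurably. By (A1), the values of $\Lambda$ at comparable radii differ by $O(\eta^2)$, and $\Lambda/\re\Lambda=1+O(\eta)$. So where $|x|+\mu$ is comparable to $r$ and $x_1<\frac{14}5$, the rescaled field is $i\bar x+O(\eta)$ in $C^{N,1/2}$. For $|\tau|\le C$ its flow is therefore $O(\eta)$-close to the linear flow in this norm. During such a time interval, \eqref{2.1} shows that $\sigma$ changes by at most
\[
\frac{C\eta\eps\sigma}{\lambda(r)}\le C\eta\Big(1+\ln\frac r\mu\Big).
\]
Hence $\mu/r$ changes by $O(\eta)$.

{\it Angles.} The polar angle $\vartheta$ of a trajectory satisfies $\vartheta'=\re(\Lambda e^{-2i\vartheta})+O(\eta^2)$. If $\vartheta=\frac\pi4+\alpha$ or $\vartheta=\frac{5\pi}4+\alpha$, this reads
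\[
\alpha'=-\sin2\alpha-|\Lambda-1|\sin\big(2\alpha-\arg(\Lambda-1)\big)+O(\eta^2).
\]
It follows that
\beq\label{2.2}
|\alpha|'<-c|\Lambda|(|\alpha|-\eta)\qquad\text{when $\eta\le|\alpha|\le\tfrac\pi3$.}
\eeq
For $\vartheta=\frac{3\pi}4+\alpha$ the same holds in reversed time.

{\it Graph transform.} Let $(\xi,\zeta)$ be orthonormal coordinates along the lines $x_2=x_1$ and $x_2=-x_1$. Define the {\it size} at $\xi$ of an arc $\zeta=g(\xi)$ to be the largest of the numbers
\[
(|\xi|+\mu)^{j-1}|g^{(j)}(\xi)|\quad(0\le j\le N),\qquad(|\xi|+\mu)^{N-1/2}\sup_{\xi'}\frac{|g^{(N)}(\xi)-g^{(N)}(\xi')|}{|\xi-\xi'|^{1/2}},
\]
where $|\xi-\xi'|\le(|\xi|+\mu)/(100N)$. In time $\tau=2$ the linear flow takes $g$ to $e^{-2}g(e^{-2}\,\cdot)$, which multiplies sizes by at most $e^{-2}$. So if an arc has size at most $m\le1$ near some point, then by the rescaling step and the chain rule, its image under the flow of $v$ after time $\tau=2$ has size at most
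\beq\label{2.3}
\tfrac12m+C\eta
\eeq
at the image point. The same holds in reversed time, with $\xi$ and $\zeta$ exchanged.

{\it The first curve.} For $t\le0$ the line $x_2=x_1$ is invariant, and we let the graph of $F_1$ be its forward image. It contains the origin, and $|\alpha|\le\eta$ on it by \eqref{2.2}. A step as in \eqref{2.3} takes time at least $c/\lambda(\mu)$, so induction on time shows that this curve has size $O(\eta)$ for $|x_1|\le\frac{13}5$.

{\it The second curve.} Let $q(x,t):=(x_2^2-x_1^2)\mu(t)^{-2}$, and consider the box
\[
\mathcal B:=\{(x,t)\,:\,|x_1|<100J\mu,\ x_2>0,\ \tfrac12<q<2\}.
\]
The trajectory $y(\cdot)$ through a point $(x,t)\in\mathcal B$ crosses the strip $|x_1|\le2\mu$ within rescaled time $C$. Integrating over this crossing, we define
\[
Q(x,t):=\frac{\int\chi(y_1(t')/\mu(t'))\,q(y(t'),t')\,dt'}{\int\chi(y_1(t')/\mu(t'))\,dt'} .
\]
Then $Q$ is constant along trajectories. The linear flow conserves $x_2^2-x_1^2$, and $d\tau/dt$ is comparable to $\lambda(\mu)$. Therefore $Q-q$ is $O(\eta)$ in $C^{N,1/2}$ as a function of $x/\mu$. So at each time $\{Q=1\}$ is a graph, which is $O(\eta)$-close to the hyperbola in this norm. If $J$ is large, then for $|x_1|\ge J\mu$ this graph has size at most $\frac1{100}$ with respect to the nearer diagonal.

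The second curve consists of all trajectories that meet $\{Q=1\}$. We label them by the time $t_*$ at which they cross $x_1=0$. Its right half is a forward image of arcs from $\mathcal B$, and its left half is a backward image. We apply \eqref{2.3} and induction on time, starting from the crossing time of the outermost point under consideration. This shows that both halves are graphs of size at most $\frac1{100}$ for $J\mu\le|x_1|\le\frac{13}5$. If $t_0$ is large, reaching $|x_1|\ge\eta$ takes so many steps that the size there is $O(\eta)$.

Claim (iii) for these parts of the curves now follows from (A1). Since $r\lambda(r)$ is increasing and $\mu$ is non-increasing, the trajectory with label $t_*$ satisfies
\beq\label{2.4}
|t-t_*|\le C\int_{\mu_*}^{|x_1|+\mu_*}\frac{dr}{r\lambda(r)}=\frac C\eps\ln\frac{\lambda(\mu_*)}{\lambda(|x_1|+\mu_*)},\qquad\mu_*:=\mu(\max\{t,t_*\}),
\eeq
where $x$ is its position at time $t$. For fixed $t$ this fails when $|t_*|$ is large, so the curve does extend over all of $|x_1|\le\frac{13}5$. Along trajectories we have $|(\ln|x|)'|\le2|\Lambda|$. So on the left half, \eqref{2.2} gives $|\alpha|-\eta\le C(\mu(t_*)/|x|)^c$. There $\mu(t_*)\le\mu(t)$, and (v) follows.

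{\it The region $x_1>\frac52$.} Here the curves move to the right with speed at least $1$. By (A2), the integral of $|\nabla(v-i\bar x)|$ along a trajectory is $O(\eta^2)$, and that of $|\nabla^jv|$ is at most $C(3-x_1)^{1-j}$. The same holds for the H\"older seminorm, with $j=N+\frac12$. Differentiating the equation for the flow and using Gronwall's lemma, we find that the flow from $x_1=\frac52$ is $O(\eta^2)$-close to the linear flow in $C^1$, and that its derivatives of order $j$ are $O((3-x_1)^{1-j})$. This extends both graphs to $x_1<3$ and completes the proof of (i)--(iii).

{\it The gap.} For $x_1\le0$ we have $G:=F_2-F_1\ge c\varrho$. Along a trajectory on the right half of the second curve, $(\ln G)'$ is the average of $\partial_2v_2-\partial_1F_1\,\partial_2v_1$ over the vertical segment between the graphs. So $(\ln G)'=-(1+O(\eta))\re\Lambda$ while $x_1\le\frac52$, and afterwards $G$ changes by a bounded factor. Since $x_1'\ge\frac12(x_1+\mu)\re\Lambda$, we get
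\[
\mu(t)^4\le G\le C\mu(t_*).
\]
Let $z:=\ln\frac{x_1+\mu}\mu$ at time $t$. The last logarithm in \eqref{2.4} is at most $Cz/\sigma$ if $z\le\frac\sigma2$, and at most $C\ln\sigma$ otherwise. In both cases \eqref{2.1} yields $\sigma(t)-\sigma(t_*)\le C\eta z\le\frac z2$. Thus $\mu(t_*)\le C\sqrt{\mu\varrho}$, which proves (iv).

Finally, fields in $\mathcal V$ are locally uniformly Lipschitz in $x$, so their flows depend continuously on them in the weak topology. The same is then true of $Q$, $F_1$, and $F_2$.
\end{proof}

\section{Construction of the Solution}\label{S3}

The left half of the graph of $F_2$ is determined by the future, so we will find the solution by a fixed point argument. We work in a frame in which the hyperbolic point stays at the origin.

\subsection*{The background flow}
Let $\omega^0\in C_c^\infty(B_{R/5}((-R,0)))$ be radial about $(-R,0)$ and have integral $2\pi R^2$. Let $U:=K*\omega^0+(0,R)$. Outside $\supp\omega^0$ we have $U=\nabla^\perp\Psi$, where
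\[
\Psi(x):=R^2\ln\frac{|x+(R,0)|}R-Rx_1 .
\]
So $U(0)=0$ and $U-i\bar x=O(R^{-1})$ in $C^{N+1}(\Omega)$. The set $\{\Psi=0,\ x_1\le0\}$ is a homoclinic loop of $U$. It is formed by the graphs of
\[
F^0_{1},F_2^0:=\mp\big(R^2e^{2x_1/R}-(x_1+R)^2\big)^{1/2},
\]
it encloses a region $P^0$, and its distance from $(-R,0)$ is at least $\frac R4$. The closed set
\[
D:=\{x_1\ge3,\ x_2\ge1\}\cup\{x_2\ge10R\}
\]
lies downstream. A direct computation shows that the inward normal component of $U$ on $\partial D$ is at least $\frac12$.

Near the part $x_1\le-1$ of the loop we fix smooth coordinates $(s,n)$, with $|n|<\frac14$ and with bounds independent of $R$. We require that the loop be $\{n=0\}$, that $n>0$ outside it, and that $U\cdot\nabla s\ge c$ on it. Where $x_1\ge-4$, we take $(s,n)=(-x_1,F_1^0-x_2)$ near the lower branch and $(s,n)=(S+x_1,x_2-F_2^0)$ near the upper one, with $S$ a constant.

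Let $\mathcal T$ be the set of functions $0\le\theta\le\eps$ on $\R^2\times[0,\infty)$ such that $\|\theta(\cdot,t)\|_{L^1}\le C_0\eps$, $\supp\theta(\cdot,t)\subseteq\bar B_{C_0(1+t)}(0)$, and $t\mapsto\int\theta g\,dx$ is $C_0^2\|\nabla g\|_{L^\infty}$-Lipschitz for all smooth $g$. Here $C_0$ is a large constant that depends only on $R$. This set is convex. It is compact with respect to weak convergence of $\theta(\cdot,t)$, locally uniformly in $t$. We now associate several objects to a pair $(v,\theta)\in\mathcal V\times\mathcal T$.

\subsection*{The patch}
Over $[-2,-1]$ the graphs from Lemma \ref{L1} have the form $n=h(s,t)$. We continue $h$ to the left of $x_1=-2$ by a fixed linear extension operator (a higher order reflection followed by a cutoff). It uses only the values over $[-2,-\frac32]$, it is bounded in the H\"older norms of all orders up to $N+\frac12$, and the extension vanishes for $x_1\le-3$. We then add $\beta(t)$ times a fixed bump function with integral $1$, supported where $-4<x_1<-3$.

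This joins the two graphs into one curve $\Gamma(t)$ with both ends on the line $x_1=3$. Let $P(t)$ be the region enclosed by $\Gamma(t)$ and this line. We choose $\beta(t)$ so that
\beq\label{3.1}
|P(t)|+\int_0^t\int_{F_1(3,t')}^{F_2(3,t')}v_1(3,x_2,t')\,dx_2\,dt'=|P^0|.
\eeq
We have $\partial_tF_j=v_2-v_1\partial_1F_j$, which is $O(\varrho\lambda(\varrho))$ everywhere and $O(\eta)$ for $|x_1|\ge\eta$. So Lemma \ref{L1}(ii,iv) gives $|\beta|+|\beta'|\le C\eta$, and hence
\beq\label{3.2}
\|h(\cdot,t)\|_{C^{N,1/2}}+\|h_t(\cdot,t)\|_{C^{N-1}}\le C\eta .
\eeq

\subsection*{The velocity of the patch}
Let $\phi_\ell\ge0$ be a standard radial mollifier supported in $B_\ell(0)$. Define
\[
e:=\theta\one_{\R^2\setminus D}-\eps\one_P,\qquad W:=\kappa\,K*\phi_\ell*e,\qquad\kappa(t):=\min\Big\{1,\frac\eps{\|K*\phi_\ell*e\|_{C^{N+1}}}\Big\},
\]
and
\[
V:=U+K*(\eps\one_P+\theta\one_D)+W-b(t),
\]
where $b(t)$ is chosen so that $V(0,t)=0$. The function $e$ measures how far $\theta$ is from the patch, and $V$ includes all of its influence at distances greater than $\ell$.

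\begin{lemma}\label{L2}
At each time, $V$ agrees on $P\cap\Omega$ with an admissible field. With the corresponding $\Lambda$, we have $|\nabla(V-i\Lambda\bar x)|\le\eta^2$ a.e.~in $\Omega_r$. Moreover, $V-U$ is bounded by $C_R\eps$ in the supremum and log-Lipschitz norms on $\R^2$, in the Lipschitz norm on $\{x_1\le-1\}$, and in the $C^N$ norm on $\Gamma\cap\{x_1\le-1\}$.
\end{lemma}

\begin{proof}
Let $g:=\eps\one_P+\theta\one_D$, so that $\|g\|_{L^1\cap L^\infty}\le C_R\eps$. This gives the supremum and log-Lipschitz bounds. We expand $K(z)=-i/(2\pi\bar z)$, as in the key lemma of \cite{KS}, and obtain
\beq\label{3.3}
K*g(x)=K*g(y)+\frac{i\,\overline{(x-y)}}{2\pi}\int_{|z-y|>r}\frac{g(z)}{\overline{(z-y)}^{\,2}}\,dz+O(C_R\eps r)
\eeq
for $|x-y|\le Cr$ and $r\le10$.

Take $y=0$. By Lemma \ref{L1}(v), a circle $|z|=\rho\in[C\mu,1]$ meets $P$ in two arcs. The right one has angular width $O(\sqrt{\mu/\rho})$ by (iv), and for the left one we have
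\[
\int_{3\pi/4+\alpha_2}^{5\pi/4+\alpha_1}e^{2i\vartheta}d\vartheta=\frac{e^{2i\alpha_1}+e^{2i\alpha_2}}2 .
\]
Let $\tilde\alpha_j(\rho)$ be the point of $[-\eta,\eta]$ closest to $\alpha_j(\rho)$, with $\tilde\alpha_j(\rho):=0$ for $\rho<C\mu$. Let
\[
\Lambda(r):=1+\frac\eps{4\pi}\int_{\min\{r,1\}}^1\big(e^{2i\tilde\alpha_1}+e^{2i\tilde\alpha_2}\big)\frac{d\rho}\rho .
\]
This $\Lambda$ satisfies the cone condition and the two-sided bound in (A1). Since $\int_\mu^1(\mu/\rho)^c\rho^{-1}d\rho\le C$, we get from \eqref{3.3}
\beq\label{3.4}
|K*g(x)-K*g(0)-i(\Lambda(r)-1)\bar x|\le C_R\eps r\qquad\text{for $r\in[\mu,10]$ and $|x|\le Cr$.}
\eeq

To estimate derivatives we use the Schauder estimate for volume potentials \cite{Mir}. It says that if $F\in C^{N,1/2}$ and $\varphi\in C_c^\infty$, then $K*(\varphi\one_{\{x_2>F(x_1)\}})$ is $C^{N,1/2}$ up to the graph of $F$ from either side, with norm bounded in terms of $\varphi$ and $\|F\|_{C^{N,1/2}}$.

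Cover $\Omega$ with bounded overlap by balls $B$ with centers $y$ and radii $r_B=\frac1{100}\min\{|y|+\mu,3-y_1\}$. On $2B$ we have
\[
g=\eps\one_{\{x_2>F_1\}}-\eps\one_{\{x_2>F_2\}},
\]
where $F_1,F_2$ denote the continued graphs. By \eqref{3.3}, $K*g$ is there within $C_R\eps r_B$ of an affine field $A_B$. So on $\frac32B$, the field $K*g-A_B$ is a sum of two rescaled potentials as above and a harmonic field, each of size $C_R\eps r_B$. Its gradient on $B$ is thus at most $C_R\eps$.

Now extend each of the two potentials across its own graph, from the side on which $P$ lies. This produces a field $v_B$ with $v_B=K*g$ on $P\cap B$ and $[v_B-A_B]_{B,r_B}\le C_R\eps$, no matter how close the graphs are. We glue the $v_B$ by a partition of unity and add $U+W-b$.

For $y_1<\frac{29}{10}$ we take $A_B$ from \eqref{3.4}. For the other balls we take it from \eqref{3.3}, so that $|\nabla A_B|\le C_R\eps|\ln r_B|$. Hence (A1) and (A2) hold once $CR^{-1}+C_R\eps\le\eta^2$. The bounds on $\{x_1\le-1\}$ follow in the same way, using balls of a fixed radius.
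\end{proof}

\subsection*{The steering vorticity}
Let $Z(s,t)$ be the point with coordinates $(s,h(s,t))$, and let $d:=n-h(s,t)$. The field $V+\nabla^\perp\psi$ transports the arc $Z$ precisely when
\beq\label{3.5}
\partial_s(\psi\circ Z)=(Z_t-V\circ Z)\times Z_s .
\eeq
We multiply the right-hand side by a fixed cutoff, equal to $1$ for $x_1\le-2$ and to $0$ for $x_1\ge-\frac32$. We then subtract a multiple of a fixed bump supported in $x_1<-2$, so that the integral in $s$ vanishes. Let $c_0(s,t)$ be the compactly supported primitive of the result. Since $U$ is tangent to $\{n=0\}$, \eqref{3.2} and Lemma \ref{L2} give $\|c_0\|_{C^{N-1}}\le C\eta+C_R\eps\le C\eta$. Let
\[
\psi:=\chi(20d)\sum_{j=0}^{p+1}c_j(s,t)\,d^j ,
\]
where $c_1:=0$ and $c_2,\dots,c_{p+1}$ are chosen successively so that $\Delta\psi=O(|d|^p)$. This is possible because the coefficient of $\partial_d^2$ in the Laplacian is positive. Each $c_j$ is linear in $c_0$ and involves at most $j$ derivatives of $c_0$ and $h$. In particular, $\|\psi\|_{C^{k+3}}\le C\eta$. Finally, let
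\[
\omega^1:=\big(1-\chi(e^{L/50}d)\big)\Delta\psi,\qquad u:=U+K*(\theta+\omega^1)-b .
\]
Then $\omega^1$ vanishes near $\Gamma$, and since $p>100$ we have
\beq\label{3.6}
\|K*\omega^1-\nabla^\perp\psi\|_{L^\infty}\le e^{-2L}.
\eeq

\subsection*{The fixed point}
Continue the two ends of $\Gamma(0)$ with slope $1$ to the line $x_1=4$. Let $\theta_0$ be $\eps$ times the indicator of the enclosed region, mollified at scale $e^{-L(0)}$. Let $\tilde\theta$ solve $\tilde\theta_t+u\cdot\nabla\tilde\theta=0$ with initial datum $\theta_0$. The field $u$ is divergence free, log-Lipschitz, and bounded by $\|U\|_{L^\infty}+1$. So $\tilde\theta$ is continuous and belongs to $\mathcal T$.

We assign to $(v,\theta)$ the set of all pairs $(\tilde v,\tilde\theta)$ with this $\tilde\theta$ and with $\tilde v\in\mathcal V$ satisfying $\tilde v=V$ on $P\cap\Omega$ for a.e.~$t$. This set is convex. It is non-empty by Lemma \ref{L2}, since taking at each time the extension with the least $L^2$ norm gives a measurable $\tilde v$.

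This map has a closed graph. Indeed, if $(v,\theta)$ converge, then $F_j$, $h$, and $V$ converge locally uniformly, and $\theta_0$ converges uniformly. Moreover, $h_t$ converges weakly, and hence so do $\omega^1$ and $u$, which depend on it affinely. The flows of $u$ then converge by the uniform log-Lipschitz bound. The constraint on $\tilde v$ passes to weak limits on compact subsets of the interior of $P$.

The Kakutani--Fan--Glicksberg theorem \cite{Gli} states that a set-valued self-map of a compact convex subset of a Hausdorff locally convex space has a fixed point if it has a closed graph and non-empty convex values. From now on $(v,\theta)$ is such a fixed point.

Then $V$ transports $\Gamma\cap\{x_1\ge-2\}$, so the right-hand side of \eqref{3.5} vanishes for $x_1\ge-2$. By \eqref{3.1} and $\nabla\cdot V=0$, we also have
\beq\label{3.7}
\int(Z_t-V\circ Z)\times Z_s\,ds=0 .
\eeq
So neither the cutoff nor the subtracted bump has any effect, and \eqref{3.5} holds. Thus $\psi=0$ for $x_1\ge-2$, and all of $\Gamma$ is transported by the divergence free field
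\[
\bar u:=V+\nabla^\perp\psi .
\]
Since $\theta$ is transported by $u$, the function $\omega:=\omega^0+\omega^1+\theta$ solves
\beq\label{3.8}
\omega_t+u\cdot\nabla\omega=f:=(\partial_t+u\cdot\nabla)(\omega^0+\omega^1),\qquad u=K*\omega+(0,R)-b(t).
\eeq

\section{Proof of Theorem \ref{T1}}\label{S4}

We must show that $\theta$ differs from the patch only in a very thin layer, and that $f$ is regular.

We extend the coordinates $(s,d)$ along all of $\Gamma$ by letting $(s,d):=(-x_1,F_1-x_2)$ near the first graph and $(s,d):=(S+x_1,x_2-F_2)$ near the second. By Lemma \ref{L1}(iv), they are well defined on the tube $\mathcal N:=\{|d|<\mu^5\}$. There $|d|$ is comparable to the distance from $\Gamma$, and $d<0$ in $P$. Since $0\le\theta\le\eps$, the function $e$ has the sign of $d$ on $\mathcal N$.

Let $D_t:=\partial_t+\bar u\cdot\nabla$. Since $D_td=0$ on $\Gamma$, Lemma \ref{L2} gives $|D_td|\le C_R\lambda(\varrho)|d|$ on $\mathcal N\cap\{x_1\le\frac52\}$. From now on we replace $x_1$ in the definition of $\varrho$ by a smooth non-decreasing function that equals $x_1$ for $x_1\ge-1$ and is constant for $x_1\le-2$. This makes $\varrho$ a function of $(s,t)$. In the {\it core} $\{|s|\le2\mu\}$, the computation that we used for the gap in Lemma \ref{L1} gives the better bound
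\[
D_t|d|=-(1+O(\eta))\re\Lambda(\mu,t)\,|d|\le-\tfrac1{20}\eps\sigma|d| .
\]
So the layer is thinned in the core, and the following weight accounts for what can be lost later. Let
\[
A(s,t):=C_1\left|\int_0^s\big(1-\chi(s'/\mu)\big)\Big(1+\frac{L'}{\lambda(\varrho)}\Big)\frac{ds'}\varrho\right| .
\]
The integrand is non-decreasing in $t$. We also have $\bar u\cdot\nabla|s|\ge c\varrho\lambda(\varrho)$ for $|s|\ge\mu$. This follows from Lemma \ref{L1}(iii) when $x_1\ge-2$, and from $\bar u-U=O(\eta)$ and \eqref{3.2} otherwise. Hence $D_tA\ge0$ on $\mathcal N$, and $D_tA\ge cC_1(\lambda(\varrho)+L')$ outside the core. If $C_1$ is large, depending on $R$, then these bounds and \eqref{2.1} yield
\beq\label{4.1}
D_t|d|+(L'+1-D_tA)|d|\le0\qquad\text{on $\mathcal N\cap\{x_1\le\tfrac52\}$.}
\eeq
Using \eqref{2.1} again, we get
\beq\label{4.2}
0\le A\le C_R\Big(\sigma+\frac{L'\ln\sigma}\eps\Big)\le C_R\sigma\le\frac L{100}
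\eeq
when $M$ is large. This inequality is what limits the growth of $\sigma$.

Let $\zeta_1(x_1)\in[0,1]$ be smooth and non-decreasing, with $\zeta_1=0$ for $x_1\le\frac14$ and $\zeta_1'\ge\frac14$ on $[\frac12,3]$. On $\mathcal N$ let
\[
\delta:=\exp\Big(-\frac L{10}+A+\frac{L\zeta_1}{20}\Big)\in\big[e^{-L/10},e^{-L/25}\big].
\]

\begin{lemma}\label{L3}
For all $t\ge0$ we have $\kappa(t)=1$, and $e(\cdot,t)$ vanishes outside $\{|d|\le\delta\}$.
\end{lemma}

\begin{proof}
At $t=0$ the function $e$ is supported in $\{|d|\le Ce^{-L(0)}\}$. No trajectory of $u$ leaves $D$, because $|u-U|\le C_R\eps$ on $\partial D$. Since all velocities are bounded, it suffices to assume that $e$ is supported in $\{|d|\le2\delta\}$ on some $[0,T]$ and to prove the claim on $[0,T]$.

Under this assumption $\|e\|_{L^1}\le C_Re^{-L/25}$. We take $M\ge200(N+3)$, and then $\|K*\phi_\ell*e\|_{C^{N+1}}\le C\ell^{-N-2}\|e\|_{L^1}\le\eps$. So $\kappa=1$, and
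\[
Y:=u-\bar u=K_\ell*e+Y_0,\qquad K_\ell:=K-K*\phi_\ell,
\]
with $|Y_0|\le e^{-2L}$ by \eqref{3.6}. Because $\phi_\ell$ is radial, $K_\ell$ is odd, vanishes outside $B_\ell(0)$, and satisfies $|K_\ell(z)|\le|z|^{-1}$. Thus the layer interacts with itself only at distances below $\ell$. Since $\delta$ changes by a bounded factor over such distances, we have
\beq\label{4.3}
|Y|\le C\eps\delta\ln\delta^{-1}\le C\eps L\delta\quad\text{on $\{|d|\le2\delta\}$},\qquad\|Y\|_{L^\infty}\le e^{-L/30}.
\eeq

The factor $L$ in \eqref{4.3} is too large to be tolerated along the whole loop. We avoid it by means of a weighted version of the moment functionals used in the stability theory of patches \cite{WP,Dri}. Let $\zeta_2(x_1)$ increase smoothly from $0$ to $1$ on $[1,2]$, and let $\zeta_3(x_1)$ decrease smoothly from $1$ to $0$ on $[2,\frac52]$, both being constant elsewhere. Define
\[
\Theta:=L(1-\zeta_2)-A,\qquad\Phi:=\zeta_3\exp(\Theta)\,d,\qquad E(t):=\int\Phi\,e\,dx=\int|\Phi|\,|e|\,dx .
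\]
For large $t_0$ we have $|\nabla\Theta|\le\mu^{-2}$, $|\nabla\Phi|\le C\exp(\Theta)$, and $|\nabla^2\Phi|\le C\mu^{-3}\exp(\Theta)$ on $\mathcal N$. We also have $E(0)\le1$. Since $\bar u_1>0$ on $\mathcal N\cap\{x_1\ge\frac14\}$, \eqref{4.1} gives $D_t|\Phi|\le-|\Phi|$.

We cut $\Phi$ off near $|d|=\mu^5$, which does not affect $E$, and use that $\theta$ is transported by $\bar u+Y$ and $\Gamma$ by $\bar u$. We have $\int_PY\cdot\nabla\Phi\,dx=0$, because $\nabla\cdot Y=0$ and $\Phi=0$ on $\partial P$. Hence
\[
E'=\int e\,(D_t\Phi+Y\cdot\nabla\Phi)\,dx\le-E+\tfrac14+\int e\,(K_\ell*e)\cdot\nabla\Phi\,dx .
\]
Since $K_\ell$ is odd, the last integral equals
\[
\frac12\iint e(x)e(y)K_\ell(x-y)\cdot\big(\nabla\Phi(x)-\nabla\Phi(y)\big)\,dx\,dy\le C\mu^{-3}\sum_B\Big(\sup_B\exp\Theta\Big)\Big(\int_B|e|\,dx\Big)^2,
\]
where the $B$ are balls of radius $2\ell$ with bounded overlap. For each $a>0$ we have $\int_B|e|\,dx\le C\ell a+a^{-1}\int_B|d||e|\,dx$, and so
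\beq\label{4.4}
\Big(\int_B|e|\,dx\Big)^2\le C\ell\int_B|d|\,|e|\,dx .
\eeq
Thus the balls contained in $\{x_1<2\}$ contribute at most $C\ell\mu^{-3}E\le\frac12E$. On the remaining balls $\Theta\le1$, so they contribute at most $C\mu^{-3}\|e\|_{L^1}^2\le\frac14$. It follows that $E\le1$ on $[0,T]$.

For $x_1\le1$ we have $\Theta\ge\frac{99}{100}L$ by \eqref{4.2}. So \eqref{4.4} and $|e|\le1$ give
\beq\label{4.5}
|Y(x)|\le C\Big(\int_{B_\ell(x)}|e|\,dy\Big)^{1/2}+e^{-2L}\le e^{-L/5}\qquad\text{for $x_1\le\tfrac12$.}
\eeq

We now show that $(\partial_t+u\cdot\nabla)(|d|-\delta)<0$ wherever $|d|=\delta$ and $x_1<3$. If $x_1\le\frac12$, then \eqref{4.1} and \eqref{4.5} bound this quantity by $-\delta+Ce^{-L/5}<0$. If $x_1>\frac12$, then the term $L\zeta_1/20$ gives $D_t\delta\ge cL\delta$. On the other hand, \eqref{4.3} and the log-Lipschitz bound in Lemma \ref{L2} give $|D_td|+C|Y|\le(C+C_R\eps L)\delta$ there. This is less than $cL\delta$ when $\eps$ is small and $t_0$ is large.

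So a trajectory of $u$ can leave $\{|d|<\delta\}$ only by entering $D$, where it then remains. A point outside both these sets at time $t\le T$ has therefore been outside both since time $0$. It has then never crossed $\partial P$, and so $\theta=\eps\one_P$ at that point.
\end{proof}

\begin{lemma}\label{L4}
We have $f\in L^\infty((0,\infty);C^k(\R^2))$, and $f$ is supported in a fixed bounded subset of $\{x_1\le-2\}$.
\end{lemma}

\begin{proof}
The claim about the support is clear from \eqref{3.8}. All bounds below are uniform in time. We first show that $\partial_t(V\circ Z)$ is bounded in $C^{N-3}$ on $\Gamma\cap\{x_1\le-\frac32\}$. We treat the terms of $V$ one by one.

For a smooth function $g$, the derivative of $\int_Dg\theta\,dx$ is $\int_D\theta u\cdot\nabla g\,dx$ plus a bounded flux through the line $x_1=3$. So $\partial_tK*(\theta\one_D)$ is bounded, with all its spatial derivatives, at a positive distance from $D$.

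Similarly, the derivative of $\int ge\,dx$ is
\[
\int e\,\bar u\cdot\nabla g\,dx+\int_{\R^2\setminus D}\theta\,Y\cdot\nabla g\,dx
\]
minus the integral of $g(e\bar u_1+\theta Y_1)$ over a bounded segment of that line. By Lemma \ref{L3} and \eqref{4.3}, this is at most $C_Re^{-L/30}\|g\|_{C^1}$. Since $|\ell'|\le1$, we get $\|W_t\|_{C^N}\le C_R\ell^{-N-3}e^{-L/30}\le1$.

The derivative of $K*\one_P(0)$ is $\int_\Gamma K(-y)\,\bar u\cdot\nu$, with $\nu$ the outer normal. It is bounded because $|\bar u(y)|\le C_R\lambda(\varrho)|y|$ on $\Gamma$ and $\int_\Gamma\lambda(\varrho)\le C_R$. Together with the previous two bounds, this shows that $b'$ is bounded.

Finally, we split $\one_P$ by a smooth cutoff that varies where $-\frac54<x_1<-1$. On the right part the kernel $K(Z-\cdot)$ is smooth, and $\partial P$ moves with bounded speed. The same is true on the portion of the left part that is away from $Z$. Near $Z(s,t)$ we integrate in the variables $(s'-s,d)$, whose range does not depend on $(s,t)$. By \eqref{3.2}, the kernel remains $O((|s'-s|+|d|)^{-1})$ after one derivative in $t$ and up to $N-3$ derivatives in $s$. This proves the bound on $\partial_t(V\circ Z)$.

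Now $\partial_tF_j=V_2-V_1\partial_1F_j$ shows that $\partial_t^2F_j$ is bounded in $C^{N-3}([-2,-\frac32])$. Solving \eqref{3.7} for $\beta'$, we see that $\beta''$ is bounded. So $h_{tt}$ and $\partial_tc_0$ are bounded in $C^{N-3}$. Since $N=3p$ and $L'\le e^{L/50}$, it follows that
\[
|\nabla^j\omega^1|+|\nabla^j\omega_t^1|\le C_R|d|^{p-j-2}\qquad\text{for $j\le k+1$.}
\]
At a point of $\supp\omega^1$ we have $|d|\ge e^{-L/50}$, which is much larger than $\delta$. By Lemma \ref{L3}, $\theta$ is constant within distance $c|d|$ of that point, and so $|\nabla^ju|\le C_R|d|^{-j}$ there for $j\le k$. Likewise, $\theta=\eps$ on a fixed neighborhood of $\supp\omega^0$, so $u$ is bounded in $C^k$ on $\supp\omega^0$. The claim now follows from \eqref{3.8} and the product rule.
\end{proof}

We can now finish the proof. The function $\omega=\omega^0+\omega^1+\theta$ is bounded in $L^1\cap L^\infty$, and $\omega(\cdot,0)\in C_c^k$. Let $X(0):=0$ and $X':=b-(0,R)$. By \eqref{3.8}, $\omega(x-X(t),t)$ is a bounded weak solution to \eqref{1.1}--\eqref{1.2} with force $f(x-X(t),t)$. By Lemma \ref{L4} and Yudovich's uniqueness theorem \cite{Yud}, it is the classical solution.

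For $|x_1|\le1$ we have $\omega=\theta$. So Lemma \ref{L3} and Lemma \ref{L1}(iv) give
\[
\omega\big(x_1,F_1(x_1,t)+\tfrac12\mu^5,t\big)=\eps\qquad\text{and}\qquad\omega\big(x_1,F_1(x_1,t)-\tfrac12\mu^5,t\big)=0 .
\]
We have $\mu^5\le\exp(-e^{a\sqrt t})$ with $a:=(2\eta\eps/M)^{1/2}$. Theorem \ref{T1} follows after we replace the solution by $\eps^{-1}\omega(\cdot,\eps^{-1}t)$ and the force by $\eps^{-2}f(\cdot,\eps^{-1}t)$.

\section{Proof of Theorem \ref{T2}}\label{S5}

Take $\omega,f$ from Theorem \ref{T1}. Constants may now depend on these. The velocity is bounded, so for $T\ge2$ both $\omega$ and $f$ are supported in $B_\rho(0)$ up to time $T$, where $\rho:=CT$. Let $\varphi:=\Delta^{-1}\omega$, so that $\varphi_t=\Delta^{-1}(f-\nabla\cdot(u\omega))$. For $|x|\ge2\rho$ and $j\ge1$ we then have $|\nabla^j\varphi|+|\nabla^j\varphi_t|\le C_j\rho^{-j}$. Hence
\[
\omega^T:=\Delta\Big[\chi\Big(\frac{|x|}{2\rho}\Big)\big(\varphi(x,t)-\varphi((2\rho,0),t)\big)\Big]
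\]
solves \eqref{1.1}--\eqref{1.2} on $[0,T]$ with some force $f^T$. The functions $\omega^T,f^T$ equal $\omega,f$ on $B_{2\rho}(0)$, and elsewhere they are $O(\rho^{-2})$ together with their spatial derivatives. Both have mean zero, and they and the stream function vanish outside $B_{4\rho}(0)$.

(a) Let $m:=CT$, with $C$ large. For any $\gamma>0$, the stream function of $\gamma\omega^T(mx,\gamma t)$ is supported in a disc that fits into $\T^2$. So this is a solution on $\T^2\times[0,T/\gamma]$, with force $\gamma^2f^T(mx,\gamma t)$. The sum of the two norms in the statement is at most $C\gamma T^{k+1}$, and we choose $\gamma$ to make this equal to $1$. At time $T/\gamma=CT^{k+2}$ the gradient is at least $\gamma\exp(e^{c\sqrt T})$. The claim follows after renaming the final time.

(b) A mean zero function $g$ supported in $B_{CT}(0)$ satisfies $\|K*g\|_{L^2}\le C\sqrt{\ln T}\,\|g\|_{L^1\cap L^\infty}$. So the $\mathcal X^k$ norms of $\omega^T(\cdot,0)$ and $f^T(\cdot,t)$ are at most $C_k\sqrt{\ln T}$. For large $n$ let
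\[
\gamma_n:=2^{-n/2}n^{-2}\qquad\text{and}\qquad T_n:=2^{n+1}\gamma_n .
\]
Let $k_n\to\infty$ so slowly that for $(k,T)=(k_n,T_n)$ these norms are at most $n$, and the constant $c$ in Theorem \ref{T1} is at least $\frac1n$. Consider the solution $\gamma_n\omega^{T_n}(x,\gamma_nt)$ on $[0,2^{n+1}]$, and switch its force off afterwards. The $\mathcal X^{k_n}$ norm of its initial datum plus the $L^1_t\mathcal X^{k_n}$ norm of its force is at most $n\gamma_n+2n^{-3}$. For $t\in I_n:=[2^n,2^{n+1}]$, its gradient is at least
\[
\gamma_n\exp\exp\big(2^{n/4}n^{-2}\big)>H_n:=\sup_{t\in I_n}\exp\exp\big(t^{1/4}(\ln t)^{-3}\big).
\]

By compactness of $I_n$, this inequality is witnessed by finitely many test fields $g\in C_c^\infty$ with $\|g\|_{L^1}=1$. That is, at each $t\in I_n$ one of the integrals $\int\omega\,\nabla\cdot g\,dx$ exceeds $H_n$ by a fixed margin. By uniqueness and compactness, Yudovich solutions depend continuously on their data and forces in the weak topology, uniformly on bounded time intervals. So we may mollify the datum and the force, and keep this property as well as the above bounds.

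We now add up these data and forces over $n\ge n_0$, with the $n$th pair translated by $y_n$. Such remote placement is used in \cite{BL,CZ}. As $|y_n|\to\infty$, the solution generated by the pairs up to the $n$th converges, locally weakly and uniformly on $[0,2^{n+1}]$, to the solution generated by the previous pairs. Its translate by $-y_n$ converges in the same way to the $n$th solution. We can therefore choose $y_n$ successively so that, for each $j\le n$, the $n$th step uses up at most the fraction $2^{-n}$ of the margin on $I_j$.

The two series converge in $\mathcal X^k$ and $L^1_t\mathcal X^k$ for every $k$. Their sums are smooth because the supports of the terms escape to infinity. The resulting solution satisfies $\|\nabla\omega(\cdot,t)\|_{L^\infty}\ge H_n$ on each $I_n$ with $n\ge n_0$. Taking $n_0$ large makes any one of the norms as small as we like.

\end{document}
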